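\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\def\ep{\varepsilon}
\def\th{\vartheta}
\def\Wo{\mathring W}
\begin{document}

\title{{\large\bf Exact $L_2$-small ball asymptotics of Green Gaussian
processes\\ via the Fredholm determinant on a half-line}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it\small We give a short self-contained proof of Nazarov's theorem on the
exact $L_2$-small ball asymptotics for Gaussian processes whose covariance is
the Green function of a self-adjoint boundary value problem with general
boundary conditions, and of his identity for the second terms of the spectral
asymptotics. The characteristic determinant is evaluated away from the
spectrum, where it does not oscillate. The small ball theorem then needs
neither two-term eigenvalue asymptotics nor comparison theorems, and its
constant comes out in closed form.}
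\end{abstract}

\section*{Introduction}

Let $X(x)$, $0\le x\le1$, be a Gaussian process with zero mean and covariance
$G_X$, and let $\|X\|$ be its norm in $L_2(0,1)$. The small ball problem asks
for the behavior of ${\bf P}\{\|X\|\le\ep\}$ as $\ep\to0$; its history can be
found in the surveys \cite{LS} and \cite{NPe}. If $\mu_n^{-1}$ are the positive
eigenvalues of the covariance operator and $\eta_n$ are independent standard
Gaussian variables, then the Karhunen--Lo\`eve expansion gives
$$\|X\|^2\stackrel{d}{=}\sum_{n=1}^\infty\frac{\eta_n^2}{\mu_n},\qquad
{\bf E}\,e^{-t\|X\|^2/2}=D(t)^{-1/2},\qquad
D(t)=\prod_{n=1}^\infty\Bigl(1+\frac t{\mu_n}\Bigr).\eqno(0.1)$$
Sytaya \cite{S} expressed the answer implicitly through the Fredholm
determinant $D$.

An explicit answer is known when $G_X$ is the Green function of a boundary
value problem (BVP) for an ordinary differential operator. It was found by
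Nazarov and Nikitin \cite{NN} for separated boundary conditions and by Nazarov
\cite[Theorems 1.1 and 1.2]{N} for general ones. The proof, which is also the
one outlined in \cite{NPe}, starts from Birkhoff's two-term asymptotics of two
subsequences of eigenvalues \cite[\S4]{Nm}. This requires the regularity of
self-adjoint boundary conditions \cite{Sa}. The sum of the two second terms is
computed modulo $2\pi$, and then fixed by a continuity argument and the
separated case. Next, Li's comparison theorem \cite{Li} replaces the
subsequences by model ones. Each model is treated by \cite[Theorem 6.2]{NN},
which rests on \cite{DLL}, and the two results are combined by a lemma of
Lifshits.\medskip

In this paper we prove both theorems of \cite{N} without any of these tools.
The two subsequences arise because the characteristic determinant of the BVP
oscillates along the spectrum. But (0.1) involves it only on the opposite
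half-line. There a single exponential dominates, and
$$D(t)\sim K\,t^a\exp\bigl(b\,t^{1/(2\ell)}\bigr),\qquad t\to+\infty,$$
where $2\ell$ is the order of the operator. The orders of the boundary
conditions enter the exponent $a$ by a count of powers of $t$, with no
ambiguity modulo $2\pi$, and $K\ne0$ by an integration by parts. This formula
and a rough Weyl estimate yield everything else.

Several ingredients have precedents. Gao, Hannig, Lee and Torcaso \cite{GHLT}
combined Hadamard factorization with Sytaya's theorem for particular
processes. Nazarov and Pusev \cite{NPu} compared weighted norms using
Birkhoff's asymptotics of the characteristic determinant in a sector around the
spectrum; their formula is the closest one to our Theorem 1.2. Expansions along
a ray are standard in the theory of regularized determinants, see \cite{BFK}
and \cite{LT}, where smoothness and ellipticity of the problem are assumed.
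Lemma 1.1 is a form of Salaff's theorem \cite{Sa}, and passing to minors is the
usual compound matrix method. Lemma 2.2 uses the easy case of Wiener's Tauberian
argument \cite{W}. The proof of Theorem 2.4 uses Cram\'er's change of measure,
as in \cite{Lf}. All these steps are proved below.\medskip

Section 1 contains the asymptotics of $D$. The two theorems of \cite{N} are
derived in Section 2 as Theorems 2.3 and 2.4. Section 3 illustrates the formula
for the constant on the Slepian process.\medskip

We write $W_p^m$ for the Sobolev spaces on an interval, and $\Wo_2^m$ for the
functions in $W_2^m$ whose derivatives of orders $0,\dots,m-1$ vanish at both
ends. Apart from the minimax principle and elementary analysis, we use three
textbook facts.

{\bf(A)} The zeros of the characteristic determinant of a self-adjoint BVP
correspond to its eigenvalues, the order of a zero being the multiplicity of the
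eigenvalue \cite[\S2]{Nm}.

{\bf(B)} An entire function $f$ of order less than one, with $f(0)\ne0$ and
with zeros $z_n$, equals $f(0)\prod(1-z/z_n)$ (Hadamard, see
\cite[Ch.~VIII]{T}).

{\bf(C)} If ${\bf E}\,e^{xZ_n}\to e^{x^2/2}$ for every real $x$, then $Z_n$
converges in distribution to the standard Gaussian law \cite{Cu}.

\section{Fredholm determinant of a BVP}

We work under the hypotheses of \cite{N}. Consider the expression
$${\cal L}u=(-1)^\ell\bigl(p_\ell u^{(\ell)}\bigr)^{(\ell)}+
\sum_{k=0}^{\ell-1}\bigl(p_ku^{(k)}\bigr)^{(k)},\eqno(1.1)$$
with real $p_k\in W^k_\infty(0,1)$ and $p_\ell>0$ on $[0,1]$, and the boundary
conditions
$$U_\nu(u)\equiv\alpha_\nu u^{(k_\nu)}(0)+\gamma_\nu u^{(k_\nu)}(1)+\ldots=0,
\qquad\nu=1,\dots,2\ell.\eqno(1.2)$$
Here $k_\nu\le2\ell-1$, and the dots stand for a linear combination of
derivatives of lower order at $0$ and $1$. The conditions are {\bf normalized}:
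$\varkappa=\sum k_\nu$ is minimal among equivalent systems. Hence, for each $k$,
the vectors $(\alpha_\nu,\gamma_\nu)$ with $k_\nu=k$ are linearly independent.

We assume that the operator ${\cal L}$, defined on the functions in
$W_2^{2\ell}(0,1)$ satisfying (1.2), is self-adjoint. Except in Theorem 2.3, it
is also positive definite. Its eigenvalues, with multiplicities, are
$\mu_1\le\mu_2\le\ldots$, and $D$ is the product in (0.1). Put
$$\tau=\frac1{2\ell},\qquad w=p_\ell^{-\tau},\qquad\th=\int_0^1w\,dx,\qquad
a=\frac\varkappa{2\ell}-\ell+\frac12,\qquad b=\frac\th{\sin\pi\tau}.$$

The roots of $\omega^{2\ell}=(-1)^{\ell+1}$ are
$\omega_j=\exp(i\pi\tau(2j-\ell-1))$, $j=1,\dots,2\ell$. The first $\ell$ of
them have positive real parts and sum to $1/\sin\pi\tau$. The others have
negative real parts. Define the square matrices
$$A^0=\bigl[\alpha_\nu(w(0)\omega_j)^{k_\nu}\bigr]_{\nu,j},\qquad
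A^1=\bigl[\gamma_\nu(w(1)\omega_j)^{k_\nu}\bigr]_{\nu,j},$$
and let $\Theta$ be the determinant formed by the first $\ell$ columns of $A^1$
and the last $\ell$ columns of $A^0$.\medskip

{\bf Lemma 1.1}. {\it $\Theta\ne0$.}\medskip

\noindent{\bf Proof}. For $0\le k\le2\ell-1$ let $H_k$ be the space of pairs
$\xi=(\xi_0,\xi_1)\in{\mathbb C}^2$ such that
$\alpha_\nu\xi_0+\gamma_\nu\xi_1=0$ whenever $k_\nu=k$. We claim that
$$p_\ell(0)\,\xi_0\overline{\xi'_0}=p_\ell(1)\,\xi_1\overline{\xi'_1}
\qquad\mbox{for}\quad\xi\in H_k,\quad\xi'\in H_{2\ell-1-k}.\eqno(1.3)$$
Indeed, there is a polynomial $u$ satisfying (1.2) whose derivatives at the
pair of ends vanish for orders below $k$ and equal $\xi$ for order $k$: by
normalization, the derivatives of orders $k+1,k+2,\dots$ can be chosen in turn
to meet the conditions of these orders. Take a similar $v$ for $\xi'$. The
boundary terms in Green's formula for $({\cal L}u,v)-(u,{\cal L}v)=0$ contain
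only products $u^{(k')}\overline{v^{(k'')}}$ with $k'+k''\le2\ell-1$. So only
$\pm\bigl[p_\ell u^{(k)}\overline{v^{(2\ell-1-k)}}\bigr]_0^1$ survives, and this
is (1.3).

Suppose that $\Theta=0$. Then there are $c_j$, not all zero, for which
$$f(x)=\sum_{j>\ell}c_je^{w(0)\omega_jx},\qquad
g(x)=\sum_{j\le\ell}c_je^{w(1)\omega_jx}$$
satisfy $(f^{(k)}(0),g^{(k)}(0))\in H_k$ for all $k$. These functions decay at
$+\infty$ and $-\infty$, respectively, and
$$(-1)^\ell p_\ell(0)f^{(2\ell)}+f=0,\qquad
(-1)^\ell p_\ell(1)g^{(2\ell)}+g=0.$$
Multiply the equations by $\overline f$ and $\overline g$, integrate by parts
over the respective half-lines, and add:
\begin{multline*}
\int_0^\infty\bigl(p_\ell(0)|f^{(\ell)}|^2+|f|^2\bigr)\,dx+
\int_{-\infty}^0\bigl(p_\ell(1)|g^{(\ell)}|^2+|g|^2\bigr)\,dx=\\
=\sum_{k=0}^{\ell-1}(-1)^{\ell+k}
\Bigl(p_\ell(0)f^{(2\ell-1-k)}\overline{f^{(k)}}-
p_\ell(1)g^{(2\ell-1-k)}\overline{g^{(k)}}\Bigr)\Big|_{x=0}.
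\end{multline*}
Every term on the right is zero by (1.3). Thus $f=g=0$, a contradiction.
\hfill$\square$\medskip

Let $u_0,\dots,u_{2\ell-1}$ solve ${\cal L}u+tu=0$ with
$u_j^{(k)}(0)=\delta_{jk}$. The {\bf characteristic determinant}
$\Delta(t)=\det[U_\nu(u_j)]$ is an entire function of $t$.\medskip

{\bf Theorem 1.2}. {\it As $t\to+\infty$,
$$D(t)\sim K\,t^a\exp(b\,t^\tau),\qquad
K=\frac{|\Theta|\,\bigl(w(1)/w(0)\bigr)^{\ell/2}}
{(2\ell)^\ell\,w(0)^{\ell(2\ell-1)}\,|\Delta(0)|}>0.\eqno(1.4)$$}

\noindent{\bf Proof}. {\bf 1}. Let $t=\zeta^{2\ell}$, $\zeta\ge1$. The equation
${\cal L}u+tu=0$ reads
$$u^{(2\ell)}=(-1)^{\ell+1}(\zeta w)^{2\ell}u+
2\ell^2\,\frac{w'}w\,u^{(2\ell-1)}+\sum_{k\le2\ell-2}q_ku^{(k)},$$
where $q_k\in L_\infty$ do not depend on $t$. For the vector $Y$ with components
$Y_k=(\zeta w)^{-k}u^{(k)}$, $0\le k\le2\ell-1$, it becomes
$$Y'=\bigl(\zeta wT+B+O(\zeta^{-1})\bigr)Y.$$
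Here $TY=(Y_1,\dots,Y_{2\ell-1},(-1)^{\ell+1}Y_0)$, and $B$ is diagonal with
$${\rm tr}\,B=\Bigl(2\ell^2-\sum_{k<2\ell}k\Bigr)\frac{w'}w=\ell\,\frac{w'}w.$$
For complex $t$ with $|t|=\zeta^{2\ell}$ only the corner entry of $T$ changes,
by a factor of modulus one. By Gronwall's inequality, $\Delta$ is therefore of
order at most $\tau<1$. Now (A) and (B) give $D(t)=\Delta(t)/\Delta(0)$.

Return to $t>0$. The Vandermonde matrix $V=[\omega_j^k]_{k,j}$ diagonalizes $T$
and satisfies $V^*V=2\ell\cdot{\rm Id}$. Its entries have modulus one, so each
diagonal entry of $V^{-1}BV$ equals ${\rm tr}\,B/(2\ell)=w'/(2w)$. Thus the
fundamental matrix $M(x)$ of the system for $V^{-1}Y$ satisfies
$$M'=\bigl(\zeta w\,{\rm diag}(\omega_j)+R\bigr)M,\qquad M(0)={\rm Id},$$
where $R=O(1)$ and $R_{jj}=w'/(2w)+O(\zeta^{-1})$ uniformly on $[0,1]$.\medskip

{\bf 2}. We show that one minor of $M(1)$ dominates all the others. For
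$I\subset\{1,\dots,2\ell\}$ put $\omega_I=\sum_{j\in I}\omega_j$, and let
$I_+=\{1,\dots,\ell\}$. Then ${\rm Re}\,(\omega_I-\omega_{I_+})<0$ for every
$I\ne I_+$. Fix a set of columns $I'$. For $|I|=|I'|$ let $y_I(x)$ be the minor
of $M(x)$ with rows $I$ and columns $I'$, multiplied by
$\exp(-\zeta\omega_{I_+}\int_0^xw)$. Differentiating the minor row by row, we
get
$$y_I'=\zeta w\,(\omega_I-\omega_{I_+})\,y_I+\sum_{|J|=|I|}r_{IJ}\,y_J,\qquad
r_{IJ}=O(1),\quad r_{II}=\sum_{j\in I}R_{jj}.$$
Variation of constants, with the sum as the inhomogeneous term, and Gronwall's
inequality show that all $y_I$ are bounded uniformly in $\zeta$. The same
formula then gives $y_I(x)=O(e^{-c\zeta x}+\zeta^{-1})$ for $I\ne I_+$, with
some $c>0$. If $|I'|=\ell$, the remaining equation is therefore
$$y_{I_+}'=\frac{\ell w'}{2w}\,y_{I_+}+O(e^{-c\zeta x}+\zeta^{-1}),$$
and $y_{I_+}(0)$ is $1$ for $I'=I_+$ and $0$ otherwise. Recall that
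$\omega_{I_+}\th=b$. We conclude that, as $\zeta\to\infty$, the minor of $M(1)$
with $I=I'=I_+$ is equivalent to $(w(1)/w(0))^{\ell/2}e^{b\zeta}$, and all other
minors of all sizes are $o(e^{b\zeta})$.\medskip

{\bf 3}. The columns of $M$ correspond to the solutions $v_j$ with
$v_j^{(k)}(0)=(\zeta w(0)\omega_j)^k$. Hence
$$\det[U_\nu(v_j)]=\Delta(t)\,(\zeta w(0))^{\ell(2\ell-1)}\det V,\qquad
|\det V|=(2\ell)^\ell.$$
On the other hand, dividing the $\nu$-th row by $\zeta^{k_\nu}$, we obtain
$$\det[U_\nu(v_j)]=\zeta^\varkappa\det\bigl(A^0_\zeta+A^1_\zeta M(1)\bigr),
\qquad A^0_\zeta\to A^0,\quad A^1_\zeta\to A^1,$$
since the lower order terms of (1.2) acquire negative powers of $\zeta$. By
multilinearity in the columns, the last determinant is a linear combination of
the minors of $M(1)$, the empty minor $1$ included. Its coefficients are, up to
sign, determinants made of columns of $A^0_\zeta$ and $A^1_\zeta$, so they are
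bounded. The coefficient of the dominant minor tends to $\Theta\ne0$. Since
$\zeta^{\varkappa-\ell(2\ell-1)}=t^a$ and $D(t)=|\Delta(t)/\Delta(0)|$, this
proves (1.4).\hfill$\square$

\section{Products of eigenvalues and\\ small ball asymptotics}

The only further information on the spectrum that we need is Weyl's law with a
bounded remainder. We include the standard variational argument.\medskip

{\bf Lemma 2.1}. {\it $\mu_n^\tau=\pi n/\th+O(1)$. Equivalently, the number
${\cal N}(t)$ of eigenvalues not exceeding $t$ is $\th t^\tau/\pi+O(1)$.}\medskip

\noindent{\bf Proof}. Restricting a quadratic form to a subspace of codimension
$d$ puts its $n$-th minimax value between the former $n$-th and $(n+d)$-th ones.
This does not affect an estimate of the stated type. So we may restrict
$({\cal L}u,u)$ to $\Wo_2^{2\ell}(0,1)$ and then, by density, pass to the form
$$Q[u]=\int_0^1\Bigl(p_\ell|u^{(\ell)}|^2+
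\sum_{k<\ell}(-1)^kp_k|u^{(k)}|^2\Bigr)dx\ge0,\qquad u\in\Wo_2^\ell(0,1).$$
Since $w\in W_\infty^\ell$, the substitution $u(x)=w(x)^{1/2}y(\int_0^xw)$ maps
$\Wo_2^\ell(0,\th)$ onto $\Wo_2^\ell(0,1)$ and preserves the $L_2$-norm. Let
$\|y\|=1$ and $h=\|y^{(\ell)}\|^{1/\ell}$. Then $h$ is bounded away from zero by
Poincar\'e's inequality, and $\|y^{(k)}\|\le h^k$ for $k\le\ell$ (extend $y$ by
zero and apply H\"older's inequality to its Fourier transform). As
$p_\ell w^{2\ell}=1$, we get $Q[u]=h^{2\ell}+O(h^{2\ell-1})$, whence
$Q[u]^\tau=h+O(1)$.

It thus suffices to treat the form $\|y^{(\ell)}\|^2$ on $\Wo_2^\ell(0,\th)$.
This space has codimension $\ell$ in the space of $\th$-periodic
$W_2^\ell$-functions, where the eigenvalues are $(2\pi k/\th)^{2\ell}$,
$k\in{\mathbb Z}$.\hfill$\square$\medskip

{\bf Lemma 2.2}. {\it As $N\to\infty$,
$$\mu_1\mu_2\cdots\mu_N\sim\frac1K
\Bigl(\frac{\pi(N-a)}{e\th}\Bigr)^{2\ell(N-a)}.\eqno(2.1)$$}

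\noindent{\bf Proof}. For $x\in{\mathbb R}$ put
$$F(x)=\sum_n(x-\ln\mu_n)_+,\qquad
F_0(x)=\frac\th{\pi\tau}\,e^{\tau x}+ax+\ln K,\qquad E=F-F_0.$$
By Lemma 2.1, $E'(x)={\cal N}(e^x)-\th e^{\tau x}/\pi-a$ is bounded on
${\mathbb R}$. We claim that $E(x)\to0$ as $x\to+\infty$.

The even probability density $\chi(x)=e^x/(1+e^x)^2$ is the second derivative of
$\ln(1+e^x)$. By Euler's beta integral, $\int\chi(x)e^{zx}dx=\pi z/\sin\pi z$
for $|{\rm Re}\,z|<1$. Hence
$$(\chi*F)(x)=\ln D(e^x),\qquad(\chi*F_0)(x)=be^{\tau x}+ax+\ln K,$$
and (1.4) says exactly that the Lipschitz function $\chi*E$ tends to zero at
$+\infty$. Take $\varphi$ with $\int\varphi=1$ and Fourier transform in
$C_0^\infty$. The Fourier transform $\pi s/\sinh\pi s$ of $\chi$ is smooth and
positive, so $\varphi=\psi*\chi$ for a Schwartz function $\psi$. By dominated
convergence, $\varphi*E=\psi*(\chi*E)\to0$ at $+\infty$. Finally,
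$|E-\varphi*E|\le\|E'\|_\infty\int|x\varphi(x)|\,dx$, and a rescaling of
$\varphi$ makes this bound arbitrarily small. The claim follows.

The maximum of $Nx-F(x)$ is attained at $x=\ln\mu_N$ and equals the logarithm of
the left side of (2.1). The maximum of $Nx-F_0(x)$ is attained where
$e^{\tau x}=\pi(N-a)/\th$ and equals the logarithm of the right side. Both
points tend to $+\infty$, so by the claim the maxima differ by $o(1)$.
\hfill$\square$\medskip

The next statement is \cite[Theorem 1.1]{N}. There $\rho'$ and $\rho''$ are the
constants in Birkhoff's expansion, which has the form (2.2) with remainders
$O(n^{-1/2})$.\medskip

{\bf Theorem 2.3}. {\it Let ${\cal L}$ be self-adjoint, not necessarily
positive. If its eigenvalues are arranged in two sequences
$$\mu'_n=\Bigl(\frac{2\pi n+\rho'+o(1)}\th\Bigr)^{2\ell},\qquad
\mu''_n=\Bigl(\frac{2\pi n+\rho''+o(1)}\th\Bigr)^{2\ell},\qquad
n\in{\mathbb N},\eqno(2.2)$$
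then $\rho'+\rho''=2\pi\ell-3\pi-\pi\varkappa/\ell$.}\medskip

\noindent{\bf Proof}. Adding a constant to $p_0$ preserves (2.2), so we may take
${\cal L}$ positive definite. The lists $(\mu'_n,\mu''_n)_{n\le N}$ and
$(\mu_n)_{n\le2N}$ differ in a bounded number of terms, all of the form
$(2\pi N/\th+O(1))^{2\ell}$. Their products are therefore equivalent. By (2.2)
and Stirling's formula, and by (2.1), respectively,
\begin{align*}
\tau\sum_{n\le N}\ln(\mu'_n\mu''_n)&=2N\ln\frac{2\pi N}{e\th}+
\Bigl(1+\frac{\rho'+\rho''}{2\pi}+o(1)\Bigr)\ln N,\\
\tau\sum_{n\le2N}\ln\mu_n&=2N\ln\frac{2\pi N}{e\th}-a\ln N+O(1).
\end{align*}
Thus $\rho'+\rho''=-2\pi(a+1)$, as required.\hfill$\square$\medskip

We come to the main theorem. Formulas (2.3), (2.5) and (2.6) together form
\cite[Theorem 1.2]{N}. Set
$$q=b\tau=\frac\th{2\ell\sin\frac\pi{2\ell}},\qquad
\gamma=\frac{a+\tau}{1-\tau}=-\ell+\frac{\varkappa+1}{2\ell-1}.$$

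{\bf Theorem 2.4}. {\it Suppose that the covariance of a zero mean Gaussian
process $X$ is the Green function of the self-adjoint positive definite problem
(1.1)--(1.2). Then, as $\ep\to0$,
$${\bf P}\{\|X\|\le\ep\}\sim{\cal C}(X)\,\ep^\gamma
\exp\Bigl(-\frac{2\ell-1}2\,q^{\frac{2\ell}{2\ell-1}}\,
\ep^{-\frac2{2\ell-1}}\Bigr),\eqno(2.3)$$
where, with $K$ from (1.4),
$${\cal C}(X)=\bigl(\pi(1-\tau)K\,q^{1+\gamma}\bigr)^{-1/2}.\eqno(2.4)$$
If $\varkappa<2\ell^2$, then the product
$$C_{\rm dist}(X)=\prod_{n=1}^\infty\frac{\mu_n^{1/2}}
{\bigl(\frac\pi\th\,[\,n+\ell-1-\frac\varkappa{2\ell}\,]\bigr)^\ell}\eqno(2.5)$$
converges, and
$${\cal C}(X)=C_{\rm dist}(X)\cdot
\frac{(2\pi)^{\ell/2}\,(\pi/\th)^{\ell\gamma}
\bigl(\sin\frac\pi{2\ell}\bigr)^{\frac{1+\gamma}2}}
{(2\ell-1)^{1/2}\bigl(\frac\pi{2\ell}\bigr)^{1+\frac\gamma2}\,
\Gamma^\ell\bigl(\ell-\frac\varkappa{2\ell}\bigr)}.\eqno(2.6)$$}

\noindent{\bf Proof}. {\bf 1}. Define $t$ and $\sigma>0$ by
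$$t\ep^2=qt^\tau,\qquad\sigma^2=\tfrac12(1-\tau)\,qt^\tau.$$
Both tend to infinity as $\ep\to0$. Consider the probability measure
$d{\bf P}_t=D(t)^{1/2}e^{-t\|X\|^2/2}\,d{\bf P}$ and the random variable
$Z=t(\ep^2-\|X\|^2)/(2\sigma)$. For fixed real $x$, (0.1) and (1.4) give
\begin{align*}
\ln{\bf E}_te^{xZ}&=\frac{xt\ep^2}{2\sigma}-
\frac12\ln\frac{D(t+tx/\sigma)}{D(t)}=\\
&=\frac{bt^\tau}2\Bigl(\frac{\tau x}\sigma+1-
\Bigl(1+\frac x\sigma\Bigr)^\tau\Bigr)+o(1)\longrightarrow\frac{x^2}2.
\end{align*}
By (C), ${\bf E}_te^{ixZ}\to e^{-x^2/2}$. Keeping only the factors with
$\mu_n\le t$ and using Bernoulli's inequality, we also have, for large $t$,
\begin{align*}
|{\bf E}_te^{ixZ}|&=
\prod_n\Bigl(1+\frac{x^2t^2}{\sigma^2(t+\mu_n)^2}\Bigr)^{-1/4}\le\\
&\le\Bigl(1+\frac{x^2}{4\sigma^2}\Bigr)^{-{\cal N}(t)/4}\le
\Bigl(1+\frac{{\cal N}(t)}{16\sigma^2}\,x^2\Bigr)^{-1}.
\end{align*}
By Lemma 2.1, ${\cal N}(t)/\sigma^2$ has a positive limit. Hence the
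characteristic functions converge in $L_1({\mathbb R})$, and the density $f_t$
of $Z$ under ${\bf P}_t$ converges uniformly to the standard Gaussian density.
Therefore
\begin{align*}
{\bf P}\{\|X\|\le\ep\}&=\frac{e^{t\ep^2/2}}{D(t)^{1/2}}
\int_0^\infty e^{-\sigma z}f_t(z)\,dz\sim
\frac{e^{t\ep^2/2}}{\sigma\sqrt{2\pi D(t)}}\sim\\
&\sim\bigl(\pi(1-\tau)Kq\bigr)^{-1/2}\,t^{-(a+\tau)/2}
\exp\Bigl(-\frac{b-q}2\,t^\tau\Bigr).
\end{align*}
Since $b-q=(2\ell-1)q$ and $t=(q/\ep^2)^{1/(1-\tau)}$, this is
(2.3)--(2.4).\medskip

{\bf 2}. Let $\varkappa<2\ell^2$, that is,
$\frac12-a=\ell-\frac\varkappa{2\ell}>0$. By Stirling's formula,
$$\prod_{n\le N}\Bigl(n-a-\frac12\Bigr)=
\frac{\Gamma(N-a+\frac12)}{\Gamma(\frac12-a)}\sim
\frac{\sqrt{2\pi}}{\Gamma(\frac12-a)}\Bigl(\frac{N-a}e\Bigr)^{N-a}.$$
Comparing with (2.1), we see that (2.5) converges to
$$C_{\rm dist}(X)=K^{-1/2}\,(2\pi)^{-\ell/2}\,(\th/\pi)^{\ell a}\,
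\Gamma^\ell\bigl(\tfrac12-a\bigr).$$
We use this to eliminate $K$ from (2.4). Since
$q=\frac\th\pi\cdot\frac{\pi\tau}{\sin\pi\tau}$ and
$\ell a+\frac{1+\gamma}2=\ell\gamma$, the result is (2.6).
\hfill$\square$\medskip

{\bf Remark}. Formulas (2.3)--(2.4) hold for every $\varkappa$ and contain no
eigenvalues. To evaluate them one needs only $\th$, $w(0)$, $w(1)$ and the two
finite determinants $\Theta$ and $\Delta(0)$. Lemma 2.2 serves only to obtain
Theorem 2.3 and the form (2.6) of the constant.

\section{Slepian process}

For $c>1/2$ the covariance $c-|x-y|$ of the generalized Slepian process
$S^{(c)}$ is the Green function of $-\frac12u''$ with the conditions
$$u'(0)+u'(1)=0,\qquad(2c-1)u'(0)-u(0)-u(1)=0,$$
see \cite[\S2]{N}. Here $\ell=1$ and $\varkappa=2=2\ell^2$, so the process is
outside the scope of \cite[Theorem 1.2]{N} and is treated there separately. We
have $w=\th=\sqrt2$, $q=1/\sqrt2$, $\gamma=2$ and $\Theta=-2(2c-1)$. The
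solutions $1$ and $x$ give $\Delta(0)=4$. Thus $K=(2c-1)/(4\sqrt2)$, and
(2.3)--(2.4) yield
$${\bf P}\{\|S^{(c)}\|\le\ep\}\sim\frac{4\sqrt2\,\ep^2}{\sqrt{\pi(2c-1)}}\,
\exp\Bigl(-\frac1{4\ep^2}\Bigr),$$
in agreement with \cite[Theorem 2.1]{N}.

\begin{thebibliography}{99}

\bibitem{BFK} D.~Burghelea, L.~Friedlander, T.~Kappeler, {\it On the determinant
of elliptic boundary value problems on a line segment}, Proc. Amer. Math. Soc.
{\bf 123} (1995), 3027--3038.

\bibitem{Cu} J.H.~Curtiss, {\it A note on the theory of moment generating
functions}, Ann. Math. Statist. {\bf 13} (1942), 430--433.

\bibitem{DLL} T.~Dunker, M.A.~Lifshits, W.~Linde, {\it Small deviation
probabilities of sums of independent random variables}, in: High Dimensional
Probability, Progr. Probab. {\bf 43}, Birkh\"auser, 1998, 59--74.

\bibitem{GHLT} F.~Gao, J.~Hannig, T.-Y.~Lee, F.~Torcaso, {\it Laplace transforms
via Hadamard factorization}, Electron. J. Probab. {\bf 8} (2003), no.~13, 1--20.

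\bibitem{LT} M.~Lesch, J.~Tolksdorf, {\it On the determinant of one-dimensional
elliptic boundary value problems}, Comm. Math. Phys. {\bf 193} (1998), 643--660.

\bibitem{Li} W.V.~Li, {\it Comparison results for the lower tail of Gaussian
seminorms}, J. Theoret. Probab. {\bf 5} (1992), 1--31.

\bibitem{LS} W.V.~Li, Q.-M.~Shao, {\it Gaussian processes: inequalities, small
ball probabilities and applications}, in: Handbook of Statist. {\bf 19},
North-Holland, 2001, 533--597.

\bibitem{Lf} M.A.~Lifshits, {\it On the lower tail probabilities of some random
series}, Ann. Probab. {\bf 25} (1997), 424--442.

\bibitem{Nm} M.A.~Naimark, {\it Linear Differential Operators}, 2nd ed., Nauka,
Moscow, 1969 (in Russian); English transl. of the 1st ed.: Ungar, New York,
1967--1968.

\bibitem{N} A.I.~Nazarov, {\it Exact $L_2$-small ball asymptotics of Gaussian
processes and the spectrum of boundary-value problems}, J. Theoret. Probab.
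{\bf 22} (2009), 640--665; arXiv:0710.1408.

\bibitem{NN} A.I.~Nazarov, Ya.Yu.~Nikitin, {\it Exact $L_2$-small ball behavior
of integrated Gaussian processes and spectral asymptotics of boundary value
problems}, Probab. Theory Related Fields {\bf 129} (2004), 469--494.

\bibitem{NPe} A.I.~Nazarov, Yu.P.~Petrova, {\it $L_2$-small ball asymptotics for
Gaussian random functions: a survey}, Probab. Surveys {\bf 20} (2023), 608--663.

\bibitem{NPu} A.I.~Nazarov, R.S.~Pusev, {\it Comparison theorems for the small
ball probabilities of Gaussian processes in weighted $L_2$-norms},
arXiv:1211.2344.

\bibitem{Sa} S.~Salaff, {\it Regular boundary value conditions for ordinary
differential operators}, Trans. Amer. Math. Soc. {\bf 134} (1968), 355--373.

\bibitem{S} G.N.~Sytaya, {\it On some asymptotic representations of the Gaussian
measure in a Hilbert space}, Theory of Stochastic Processes {\bf 2} (1974),
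93--104 (in Russian).

\bibitem{T} E.C.~Titchmarsh, {\it The Theory of Functions}, 2nd ed., Oxford
Univ. Press, 1939.

\bibitem{W} N.~Wiener, {\it Tauberian theorems}, Ann. of Math. {\bf 33} (1932),
1--100.

\end{thebibliography}
\end{document}
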